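# Fast scattering of molecules of light: survival at all distances and the law of induced rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical theory of fast collisions of *dipole-mode vector solitons* with scalar solitons and with each other in a saturable medium. For the full two-dimensional equations, we prove that ground-state solitons survive every sufficiently fast collision *for all propagation distances*, and we bound the radiated power. The transferred linear and angular momenta are derivatives of one explicit function. We also prove that the struck dipole rotates, and we compute its angular velocity.

Two mutually incoherent beams can trap each other in a saturable medium. When one is nodeless and the other has two lobes, they form a dipole-mode vector soliton [1]. García-Ripoll, Pérez-García, Krolikowski and Kivshar [2] studied collisions of these "molecules of light" by simulation and experiment. They found that a dipole survives many collisions, attracts a fast projectile, and converts part of its linear momentum into rotation.

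Later collision studies were also numerical or experimental [3]. Yang and Pelinovsky [4] established linear stability of an isolated dipole near its cut-off. For *scalar* solitons, Abou Salem, Fröhlich and Sigal [5] proved survival of a collision at large relative speed $p$, up to distances of order $\ln p$ and with an $L^2$ error almost of order $p^{-1/2}$. The all-distance results of Ref. [6] concern scalar solitons that are already separated, and they assume spectral or nondegeneracy conditions. Those conditions are not known for dipoles whose beams have comparable powers. Vector solitons can moreover exchange polarization through their radiation, and this exchange can release energy.

In this Letter we prove three results for soliton–dipole and dipole–dipole collisions. Theorem 1 gives the outgoing field with error $O(p^{-2})$, and hence the momentum transfers. Theorem 2, the main result, shows that both objects survive forever, with no spectral assumption. Theorem 3 gives the rotation rate of the struck dipole.

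***The model and dipole solitons.*** We write the two envelopes as $\psi=(v,u)^T$, take the self-focusing sign, and scale the saturation parameter to one:
$$
i\psi_z=-\tfrac12\Delta\psi-F(I)\psi,\qquad F(I)=\frac{I}{1+I},\quad I=|\psi|^2,\quad \mathbf r=(x,y). \tag{1}
$$
All derivatives of $N(\psi)=F(|\psi|^2)\psi$ are bounded, and Schwartz data give global Schwartz solutions. Equation (1) is invariant under constant unitary matrices. It conserves the energy and the power matrix,
$$
E=\int\Big[\tfrac12|\nabla\psi|^2-\mathcal F(I)\Big],\qquad G=\int\psi\psi^\dagger ,
$$
where $\mathcal F(I)=I-\ln(1+I)$. We call the eigenvalues $\mathbf P(\psi)=(P_1,P_2)$ of $G$, with $P_1\ge P_2$, the *principal powers*.

Let $e(\mathbf P)$ be the infimum of $E$ at given $\mathbf P$. We say that $\mathbf P$ is *bound* in either of two cases:

- $P_2=0$ and $e(P_1,0)<0$;
- $P_2>0$ and $e(P_1,P_2)<e(P_1,0)+e(P_2,0)$.

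The minimizers are *ground states*, called *scalar solitons* in the first case and *dipoles* in the second. The two preparatory lemmas of this section adapt the variational methods of Refs. [7,8].

For $V\in L^2$ with $0\le V<1$, put $H_V=-\frac12\Delta-V$ and $\mathcal C(V)=\int[-V-\ln(1-V)]\ge\frac12\int V^2$. Then
$$E(\psi)=\min_V\,[\langle\psi,H_V\psi\rangle+\mathcal C(V)],$$
with equality only at $V=F(I)$. Let $\lambda_1\le\lambda_2$ be the first two min–max values of $H_V$. They lie in $[-1,0]$. After a unitary rotation, $\psi=(\sqrt{P_1}\psi_1,\sqrt{P_2}\psi_2)$ with orthonormal $\psi_j$, and
$$
\langle\psi,H_V\psi\rangle-\sum_jP_j\lambda_j=(P_1-P_2)\big[\langle\psi_1,H_V\psi_1\rangle-\lambda_1\big]+P_2\Big[\sum_j\big(\langle\psi_j,H_V\psi_j\rangle-\lambda_j\big)\Big]. \tag{2}
$$
Both brackets are nonnegative and can be made small together. When the eigenvalues are negative, the first controls the squared $H^1$ distance of $\psi_1$ from the first eigenspace. The second controls that of each $\psi_j$ from the sum of the two eigenspaces. Therefore
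$$
e(\mathbf P)=\inf_V\,[P_1\lambda_1(V)+P_2\lambda_2(V)+\mathcal C(V)], \tag{3}
$$
and $e$ is 1-Lipschitz in each $P_j$. We measure the excitation of a field $\phi$ by
$$
\Gamma_{\mathbf P}(\phi)=E(\phi)-e(\mathbf P)+2|\mathbf P(\phi)-\mathbf P|_1 .
$$
It dominates both $E(\phi)-e(\mathbf P(\phi))\ge0$ and $|\mathbf P(\phi)-\mathbf P|_1$.

**Lemma 1.** *Let $\mathbf P$ be bound.*

*(a) If $\Gamma_{\mathbf P}(\phi_n)\to0$, a translated subsequence converges in $H^1$ to a ground state. Thus a weakly excited field has a center $\mathbf a$, defined up to a bounded shift.*

*(b) Up to a unitary matrix, a ground state $A$ equals $(\sqrt{P_1}\phi_1,\sqrt{P_2}\phi_2)$, where $\phi_j$ is the real $j$th eigenfunction of $H_{F(|A|^2)}$. The occupied eigenvalues are negative and simple.*

*(c) If $\Gamma=\Gamma_{\mathbf P}(\phi)$ is small, then*
$$
T(R):=\int_{|\mathbf r-\mathbf a|>R}\big(|\nabla\phi|^2+|\phi|^2\big)\le C\Gamma+Ce^{-cR}. \tag{4}
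$$

By (b) and Courant's theorem, a dipole consists of a nodeless beam and a beam with exactly two lobes of opposite sign. Ground states are smooth and decay exponentially.

*Proof.* (a) The $\phi_n$ are bounded in $H^1$, and $V_n=F(|\phi_n|^2)$ is a minimizing sequence for (3). Since $e<0$, the norms $\|\phi_n\|_4$ do not tend to zero. After translation, $V_n\to V\ne0$ in $L^2_{\rm loc}$.

Choose $R_n\to\infty$ so slowly that $V_n1_{r\le R_n}\to V$ in $L^2$, and put $V_n'=V_n1_{r>R_n}$. Then $\mathcal C(V_n)\ge\mathcal C(V)+\mathcal C(V'_n)-o(1)$. Localize with a quadratic partition of unity in $R_n/2<r<R_n$. Up to $o(1)$, this bounds $\lambda_{1,2}(V_n)$ below by the two smallest of the four numbers $\lambda_{1,2}(V)$, $\lambda_{1,2}(V_n')$.

If all occupied levels come from $V_n'$, then $e\ge e+\mathcal C(V)$, which is false. If one comes from each potential, then $e(\mathbf P)\ge e(P_1,0)+e(P_2,0)$, which is excluded. So all come from $V$. Hence $V$ is optimal, $\mathcal C(V_n')\to0$, and $V_n\to V$ in $L^2$. For a dipole $\lambda_2(V)<0$, since otherwise $e(\mathbf P)\ge e(P_1,0)$. Equation (2) now gives strong convergence.

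(b) The form of $A$ follows from (2). For simplicity of $\lambda_2$ we use the filled-shell argument [9]. Any normalized second eigenfunction $\phi$ gives a minimizer with the same $V$, so $V=F(P_1\phi_1^2+P_2|\phi|^2)$. Two real orthonormal ones would satisfy $\phi^2=\tilde\phi^2=(\phi+\tilde\phi)^2/2$, which forces them to vanish.

(c) Let $R$ be large, and let $\beta$ cut off between radii $R$ and $R+1$. The powers $\mathbf P'$ of $\beta\phi$ satisfy
$$P_j'\le P_j+\Gamma,\qquad \sum_j(P_j-P_j')\ge\int_{|\mathbf r-\mathbf a|>R+1}|\phi|^2-\Gamma .$$
With $V=F(|\beta\phi|^2)$, Eq. (3) gives $E(\beta\phi)\ge e(\mathbf P)+\sum_j|\lambda_j(V)|(P_j-P_j')$. By (a), $|\lambda_j(V)|\ge c$ whenever $P_j>0$. The nonlinear energy beyond radius $R+1$ is $O(T(R+1)^2)$, and $T$ is small there. Hence
$$cT(R+1)\le C\Gamma+C\,[T(R)-T(R+1)],$$
and iteration gives (4). ∎

**Lemma 2.** *Fix $0<\kappa\le1$. For large $P$, both $(P,0)$ and $(P,\kappa P)$ are bound, and no dipole with the latter powers has a radial intensity.*

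*Proof.* Put $\tilde E=E+\int I=\int[\frac12|\nabla\psi|^2+\ln(1+I)]$, and let $j_{mn}$ denote the Bessel zeros. Take as a trial state the first two Dirichlet modes of a disc of area $s$. Jensen's inequality gives
$$\tilde E\le\frac{\pi P}{2s}\,(j_{01}^2+\kappa j_{11}^2)+s\ln(1+2P/s).$$
Optimizing $s$, we find
$$
\inf\tilde E\le(1+o(1))\sqrt{\pi(j_{01}^2+\kappa j_{11}^2)P\ln P}. \tag{5}
$$

Now let $\psi$ be radial, with $\tilde E=O(\sqrt{P\ln P})$. Set $\hat\psi=(1-P^{1/4}/|\psi|)_+\psi$. Then $|\nabla\hat\psi|\le|\nabla\psi|$, and concavity of the logarithm gives $\|\psi-\hat\psi\|_2^2\le\sqrt P\,\tilde E/\ln(1+\sqrt P)=o(P)$.

The set $\hat\psi\neq0$ is a union of annuli, of total area $s$. In the variable $m=\pi r^2$ the kinetic energy is $2\pi\int m|\hat\psi_m|^2dm$. Sliding the annuli inward in $m$ until they fill a disc does not raise this energy, and it preserves $G$. Applying (2) to the radial modes of that disc,
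$$
\tilde E\ge\frac{\pi P}{2s}\big(j_{01}^2+\kappa j_{02}^2-o(1)\big)+\frac s2\ln P\ge(1-o(1))\sqrt{\pi(j_{01}^2+\kappa j_{02}^2)P\ln P}. \tag{6}
$$

For $\kappa=0$, (5) gives $e(P,0)<0$, and (6) holds for all fields by symmetrization. Since $j_{11}^2<3j_{01}^2$, we have $j_{01}^2+\kappa j_{11}^2<j_{01}^2(1+\sqrt\kappa)^2$, which proves binding. By Lemma 1(b), a radial intensity would make both beams radial. This contradicts (5) and (6), because $j_{02}>j_{11}$. ∎

***Qualitative analysis.*** Let two stationary states $A$ and $B$ move with velocities $\pm p\hat{\mathbf x}$ and meet at $z=0$. The center of mass of $A$ is at the origin, and that of $B$ is at $(0,d)$. Orientations, phases and polarizations are arbitrary. In Theorems 1 and 2 the constants are uniform in them and in the impact parameter $d$ on bounded sets.

Overlapping fields $e^{ipx}a$ and $e^{-ipx}b$ form fine fringes, so we expect the fringe-averaged energy to govern the collision. The average can be done exactly:
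$$
\begin{aligned}
w(a,b)&=\int_0^{2\pi}\frac{d\gamma}{2\pi}\,\mathcal F\big(|e^{i\gamma}a+e^{-i\gamma}b|^2\big)-\mathcal F(|a|^2)-\mathcal F(|b|^2)\\
&=\ln\frac{2(1+|a|^2)(1+|b|^2)}{D+\sqrt{D^2-4|a^\dagger b|^2}},\qquad D=1+|a|^2+|b|^2 .
\end{aligned}
$$
For nonzero $a,b$ we have $0<w\le C|a|^2|b|^2$. As in eikonal scattering theory [10], we integrate along straight paths:
$$
W=\iiint w\big(A(x,y),B(x',y)\big)\,dx\,dx'\,dy,\qquad K_A=\frac{\delta W}{\delta\bar A},\quad K_B=\frac{\delta W}{\delta\bar B}. \tag{7}
$$
We now prove that the collision acts as a kick generated by $W$.

***Soliton–dipole and dipole–dipole scattering.*** Let $A^-$ and $A^+$ solve (1) with
$$A^-(0)=A,\qquad A^+(0)=A+\frac{i}{2p}K_A .$$
Define $B^\pm$ likewise, and put
$$
\psi^\pm=e^{-ip^2z/2}\big[e^{ipx}A^\pm(z,\mathbf r-pz\hat{\mathbf x})+e^{-ipx}B^\pm(z,\mathbf r+pz\hat{\mathbf x})\big].
$$
From now on $\psi$ is the solution equal to $\psi^-$ at $z=-z_0$, for any $z_0\ge1$. These are data of the type used in Ref. [2], seen in a moving frame, with relative velocity $2p$. We use the norm $\|f\|_*=\|f\|_2+p^{-1}\|\nabla f\|_2+p^{-1}\|\mathbf rf\|_2$.

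**Theorem 1.** *For any smooth, exponentially localized stationary states $A,B$ and large $p$,*
$$\|\psi(1)-\psi^+(1)\|_*\le Cp^{-2},$$
*uniformly in $z_0$.*

*Proof.* Let $\tilde\psi$ satisfy $\|\nabla\tilde\psi\|_\infty\le Cp$, and let $\mathcal R=i\tilde\psi_z+\frac12\Delta\tilde\psi+N(\tilde\psi)$ be its residual. Since $DN$ and $D^2N$ are bounded, the $L^2$ estimates for $\psi-\tilde\psi$, its gradient and its first moment give
$$
\frac d{dz}\|\psi-\tilde\psi\|_*\le C\|\psi-\tilde\psi\|_*+\|\mathcal R\|_* , \tag{8}
$$
with $C$ independent of $p$. For $z\le-1$ take $\tilde\psi=\psi^-$. Then $\|\mathcal R\|_*\le Ce^{-cp|z|}$, so the error at $z=-1$ is exponentially small.

For $|z|\le1$ expand
$$
N(e^{i\gamma}a+e^{-i\gamma}b)-e^{i\gamma}N(a)-e^{-i\gamma}N(b)=\sum_{n\ \rm odd}e^{in\gamma}N_n(a,b).
$$
Here $N_1=\partial_{\bar a}w$ and $N_{-1}=\partial_{\bar b}w$. Each $N_n$ vanishes when $a=0$ or $b=0$. It is therefore a real-bilinear expression in $a,b$ with smooth coefficients, and these decay rapidly in $n$.

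Put $g(s,\mathbf y)=N_1(A(\mathbf y),B(\mathbf y+2s\hat{\mathbf x}))$, so that $\int g\,ds=K_A/2$. In the variable $\mathbf y=\mathbf r-pz\hat{\mathbf x}$ define
$$
a=A^-+\frac ip\int_{-\infty}^{pz}g\,ds\quad(z\le0),\qquad a=A^+-\frac ip\int_{pz}^{\infty}g\,ds\quad(z\ge0).
$$
This is continuous at $z=0$, and $a-A=O(|z|+1/p)$ in every Schwartz seminorm. Define $b$ symmetrically, and take
$$
\tilde\psi=e^{-ip^2z/2}\Big[e^{ipx}a+e^{-ipx}b+\sum_{|n|\ge3}e^{inpx}c_n\Big],\qquad c_n=\frac{2N_n(a,b)}{p^2(n^2-1)}.
$$
The $c_n$ cancel the higher harmonics. The centers of $a$ and $b$ are at least $2p|z|$ apart, so their products carry a factor $\nu=(1+p|z|)^{-3}$. In the norm $\|\cdot\|_*$, the residual consists of:

- $N_1(a,b)-g(pz)$, of size $O((|z|+1/p)\nu)$;
- $\frac12\Delta(a-A^\pm)+N(a)-N(A^\pm)$, of size $O(\nu/p)$;
- the two corresponding terms for $b$;
- $(i\partial_z+inp\partial_x+\frac12\Delta)c_n$, of total size $O(\nu/p)$;
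- the change of $N$ caused by the $c_n$, of size $O(p^{-2})$.

Thus $\int_{-1}^1\|\mathcal R\|_*dz\le Cp^{-2}$. At $z=\pm1$ we have $\tilde\psi-\psi^\pm=O(p^{-3})$, and (8) completes the proof. ∎

For a symmetry with Hermitian generator $\mathsf T$, the kick changes $\langle A,\mathsf TA\rangle$ by
$$p^{-1}\mathrm{Re}\langle\mathsf TA,iK_A\rangle+O(p^{-2})=\frac1{2p}\,\partial_sW(e^{-is\mathsf T}A,B)\big|_{s=0}+O(p^{-2}).$$
Let $\alpha$ be the orientation angle of $A$. The linear momentum $\mathbf p_A$ and angular momentum $L_A$ acquired by $A$ are therefore
$$
\boxed{\ \mathbf p_A=-\frac{\hat{\mathbf y}}{2p}\frac{\partial W}{\partial d}+O(p^{-2}),\qquad L_A=\frac1{2p}\frac{\partial W}{\partial\alpha}+O(p^{-2}).\ } \tag{9}
$$
The leading terms do not depend on the overall relative phase of $A$ and $B$. The effective potential $-W$ is negative and vanishes as $|d|\to\infty$, so it is always a well. This accounts for the attraction seen at high speed in Ref. [2].

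The torque in (9) does not vanish identically. A scalar soliton is radial and behaves as $cr^{-1/2}e^{-kr}$ at infinity, with $k=\sqrt{-2\lambda_1}$ [11]. For a dipole put $k_2=\sqrt{-2\lambda_2}$.

**Proposition.** *Let $A$ be a real dipole with nonradial intensity. Let $B$ be a scalar soliton with $k<k_2$ and polarization $\mathbf e=(\cos\beta,\sin\beta)$. Exclude at most two values of $\beta$ modulo $\pi$ and, for each remaining $\beta$, countably many soliton powers. Then $\partial_\alpha W\ne0$ on a nonempty open set of $(d,\alpha)$.*

*Proof.* For small $b$ parallel to $\mathbf e$, we have $w(A,b)=(h+o(1))|b|^2$, where $h=F(I)+F'(I)(\mathbf e\cdot A)^2$ and $I=|A|^2$. The function $h$ is affine in $(\cos2\beta,\sin2\beta)$. Its constant term $F+IF'/2$ is strictly increasing in $I$, hence nonradial. So $h$ is radial for at most two values of $\beta$.

The projected soliton intensity $m(y)=\int|B(x',y+d)|^2dx'$ behaves as $c|y|^{-1/2}e^{-2k|y|}$. Since $k<k_2$, dominated convergence gives
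$$
\lim_{d\to\infty}\frac{W}{m(d)}=\int h(r,\theta)\,e^{2kr\sin(\theta+\alpha)}\,r\,dr\,d\theta .
$$
Choose $n\ne0$ such that the angular harmonic $h_n$ is not identically zero. The $n$th harmonic of the limit is proportional to $\int h_n(r)I_n(2kr)\,r\,dr$, with $I_n$ the modified Bessel function. This is analytic for $|\mathrm{Re}\,k|<k_2$, and it is not identically zero because the Hankel transform is injective. It therefore has only countably many zeros.

Finally, different powers have different $k$. Indeed, if solitons of powers $P$ and $P'$ share $\lambda_1$, then (3) makes the same $V$ optimal for both. Then $F(P\phi_1^2)=F(P'\phi_1^2)$, so $P=P'$. ∎

Every soliton has $k<\sqrt2$, while (3) and (5) give $k_2\to\sqrt2$ for the dipoles of Lemma 2. So $k<k_2$ holds for any given projectile once the dipole is powerful enough.

***Absence of absorption and breakup.*** We call a collision *real* if $A$ and $B$ are real up to constant phase factors and neither has $P_1=P_2$. This includes a soliton launched in the $u$ beam against a dipole of unequal powers. Put
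$$\varepsilon=p^{-2}\ \text{ for real collisions},\qquad\varepsilon=p^{-1}\ \text{ otherwise}.$$
Write $\Gamma_A=\Gamma_{\mathbf P(A)}$. For ground states, $\Gamma_A(A^+)+\Gamma_B(B^+)\le C\varepsilon$. In general this is clear from the size of the kick. In the real case $K_A$ is real when $A$ is, so $E$ has no first-order change. The first-order change of $G$ is imaginary and antisymmetric, and so it does not move simple eigenvalues.

**Theorem 2.** *Let $A$ and $B$ be ground states, each a scalar soliton or a dipole. For large $p$ and all $z\ge1$,*
$$
\psi(z)=e^{iS}\,(A_z+B_z+\rho_z),\qquad \lim_{p\to\infty}\ \sup_{z\ge1}\|\rho_z\|_{H^1}=0 .
$$
*Here $A_z$ and $B_z$ are ground states with the principal powers of $A$ and $B$, centered within $Cz$ of $\pm pz\hat{\mathbf x}$. The real phase $S$ equals $\pm px-p^2z/2$ within distance $pz/4$ of those points.*

*The power outside two discs of radius $C\ln p$ about the centers never exceeds $C\varepsilon$. The principal powers in each disc stay within $C\varepsilon$ of their incoming values.*

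*Proof.* We use one identity three times. Let $i\Psi_z=-\frac12\Delta\Psi-V\Psi$ for $X\in\mathbb R^n$, with $V$ real and scalar. Let $M$ be a constant Hermitian matrix, and put $I_M=\Psi^\dagger M\Psi$ and $J=-i\nabla-X/z$. If $b(z,X)$ is homogeneous of degree one, then
$$
\frac d{dz}\int bI_M=\int\Big[\frac bzI_M+\nabla b\cdot\mathrm{Re}\,\Psi^\dagger MJ\Psi\Big], \tag{10}
$$
$$
\frac{d^2}{dz^2}\int bI_M=\int\Big[\partial_k\partial_lb\,(J_k\Psi)^\dagger MJ_l\Psi-\tfrac14I_M\Delta^2b+I_M\nabla b\cdot\nabla V\Big]. \tag{11}
$$
These are the usual virial identities, with the $z$ derivatives of $b$ eliminated by Euler's relation. For $V=F(I)$ we have $I\nabla V=\nabla\Pi$, where the pressure $\Pi=IF-\mathcal F$ satisfies $0\le\Pi\le I^2/2$.

*Step 1: a comoving energy.* We combine the monotonicity method of Martel, Merle and Tsai [6] with a convex weight of Graf's type [12]. Let $\boldsymbol\xi=\mathbf r/(pz)$ and $t=\min_\pm|\boldsymbol\xi\mp\hat{\mathbf x}|$. Choose a smooth $Q$ with $Q(0)=0$ such that $Q'(t)/t$ is nonincreasing, equals 1 for $t\le\frac14$, and vanishes for $t\ge\frac12$. Put
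$$
S=\frac{r^2}{2z}-p^2zQ(t),\qquad\varphi=e^{-iS}\psi .
$$
The Hessian of $S$ is nonnegative. It vanishes for $t\le\frac14$ and equals $1/z$ for $t\ge\frac12$. Also $S_z+\frac12|\nabla S|^2=-p^2U$, where $U=Q-\frac12Q'^2$. Since $U'=Q'(1-Q'')\ge0$, the function $U$ is nonnegative, and it is a positive constant for $t\ge\frac12$. Define
$$
\mathcal L=E(\psi)-\frac d{dz}\int SI=E(\varphi)+p^2\int UI .
$$
Equation (11) with $b=S$ and $M=1$, together with $|\Delta^2S|\le Cp^{-2}z^{-3}$, gives
$$
\mathcal L(Z)+\mathcal D\le\mathcal L(1)+Cp^{-2}+C\mathcal P, \tag{12}
$$
where
$$
\mathcal D=\int_1^Z\frac{dz}z\int_{t\ge1/2}|J\psi|^2,\qquad\mathcal P=\int_1^Z\frac{dz}z\int_{t\ge1/4}I^2 .
$$

Choose smooth $\chi_\pm(\boldsymbol\xi)$ with $\chi_+^2+\chi_-^2=1$, where $\chi_+=1$ for $|\boldsymbol\xi-\hat{\mathbf x}|\le\frac34$ and $\chi_+=0$ for $|\boldsymbol\xi-\hat{\mathbf x}|\ge1$. Put $\varphi_\pm=\chi_\pm\varphi$. The energy error of this splitting is at most $C\int I$ over the transition annulus, and $p^2\int UI$ absorbs it. Hence $\mathcal L\ge E(\varphi_+)+E(\varphi_-)$.

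By Theorem 1, $\varphi(1)$ is the sum of translates of $A^+(1)$ and $B^+(1)$, up to an error $O(p^{-2})$ in $L^2$ and $O(p^{-1})$ in $H^1$. Integrating the linear term by parts gives $\mathcal L(1)=E(A^+)+E(B^+)+O(p^{-2})$.

Let $\mathcal X=\Gamma_A(\varphi_+)+\Gamma_B(\varphi_-)$ and $\delta G=G(\varphi_+(Z))-G(\varphi_+(1))$. Since $G(\varphi_+)+G(\varphi_-)$ is conserved, (12) yields
$$
\mathcal X(Z)+\mathcal D\le C_0\varepsilon+C\mathcal P+C|\delta G|. \tag{13}
$$
We assume $\mathcal X\le2C_0\varepsilon$ on $[1,Z]$, and we improve this bound with constants independent of $Z$.

*Step 2: the radiation is weak.* By Lemma 1, $\varphi_\pm$ have centers. Start at the center of $\varphi_\pm$ and move a cutoff of large fixed radius $R$ with velocity $\pm p\hat{\mathbf x}$. Where $S$ is affine, the enclosed power changes at a rate at most $C/R$. So in a unit step of $z$ the center moves a bounded distance in that frame. By induction, the centers stay within $Cz$ of $\pm pz\hat{\mathbf x}$. Then (4) gives
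$$
Y:=\sup_{1\le z\le Z}\int_{t\ge1/8}\big(|\nabla\varphi|^2+|\varphi|^2\big)\le C\varepsilon .
$$
We also have $|J\psi|\le|\nabla\varphi|+Cp|\varphi|$ and $|\nabla|\psi||\le|J\psi|$.

*Step 3: a two-point estimate.* Let $\zeta(\boldsymbol\xi)\in[0,1]$ be smooth, with compact support in $t\ge\frac18$. We claim that on any $[z_1,z_2]\subset[1,Z]$,
$$
\int_{z_1}^{z_2}\|\zeta^2\psi\psi^\dagger\|_{\dot H^{1/2}}^2dz\le CpY^2+\frac{CY}p\int_{z_1}^{z_2}\frac{dz}z\int_{\mathrm{supp}\,\zeta}\big(|J\psi|^2+I^2\big). \tag{14}
$$
This is a localized matrix version of the bilinear virial estimate of Ref. [13]. What matters is that the cutoff errors are quadratic in $J\psi$.

Primes denote evaluation at $\mathbf r'$, and $\sigma=|\mathbf r-\mathbf r'|$. Apply (11) in $\mathbb R^4$ to $\Psi=\psi\otimes\psi'$, with $V=F(I)+F(I')$, $M=1$ and $b=\zeta^2\zeta'^2\sigma$. Only derivatives of $\sigma$ up to second order will occur. They are locally integrable, so smoothing $\sigma$ justifies the calculation. Let $\partial$ and $\partial'$ differentiate the fields along the unit normal to $\mathbf r-\mathbf r'$.

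On its support, the Hessian of $b$ is $\zeta^2\zeta'^2D^2\sigma+O(1/pz)$. The main part contributes $\zeta^2\zeta'^2\sigma^{-1}|(\partial-\partial')\Psi|^2$. In the second term of (11), write
$$(\Delta+\Delta')^2=(\Delta-\Delta')^2+4\Delta\Delta'.$$
We have $\Delta-\Delta'=(\nabla-\nabla')\cdot(\nabla+\nabla')$ and $(\nabla+\nabla')\sigma=0$, so $|(\Delta-\Delta')^2b|\le C(pz)^{-2}/\sigma$. Integrating the $\Delta\Delta'$ term by parts once in each variable gives $\zeta^2\zeta'^2\sigma^{-1}\partial I\,\partial'I'$, with an error $O(|\nabla I||\nabla'I'|/pz)$. Direct expansion shows that
$$|(\partial-\partial')\Psi|^2+\partial I\,\partial'I'=|(\partial+\partial')\psi\psi'^\dagger|^2 .$$
On the support we also have $\iint II'/\sigma\le C\|I\|_{4/3}^2\le CY^2$. Hence
$$
\frac{d^2}{dz^2}\iint bII'=\iint\frac{\zeta^2\zeta'^2}\sigma\Big[|(\partial+\partial')\psi\psi'^\dagger|^2-2\Pi I'\Big]+\mathrm{Err}, \tag{15}
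$$
$$
|\mathrm{Err}|\le\frac{CY}{pz}\int_{\mathrm{supp}\,\zeta}\big(|J\psi|^2+I^2\big)+\frac{CY^2}{(pz)^2}.
$$

Put $f=\zeta\psi$. Up to an error of the same size, the positive term in (15) controls $\iint\sigma^{-1}|(\partial+\partial')ff'^\dagger|^2$. Describe a pair of points by the angle $\vartheta$ and offset $s$ of the line through them, and by their positions $l,l'$ on it. Then $d\mathbf r\,d\mathbf r'/\sigma=d\vartheta\,ds\,dl\,dl'$.

On each line, $\partial_s[f(l)f(l')^\dagger]$ is the kernel of an operator of rank at most two. Its trace norm is at most $\sqrt2$ times its Hilbert–Schmidt norm, so
$$
\Big|\partial_s\int f^\dagger Mf\,dl\Big|^2\le2\|M\|^2\iint\big|\partial_s(ff'^\dagger)\big|^2dl\,dl' .
$$
By the Fourier slice theorem, the integral of the left side over $\vartheta$ and $s$ is a constant times $\|f^\dagger Mf\|^2_{\dot H^{1/2}}$. So the positive term controls $\|\zeta^2\psi\psi^\dagger\|^2_{\dot H^{1/2}}$.

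In the negative term use $\zeta'\le\zeta+C\sigma/(pz)$. Up to another such error, the Hardy–Littlewood–Sobolev, Hölder and Sobolev inequalities bound it by
$$
\iint\frac{\zeta^3I^2\,\zeta'I'}\sigma\le C\|\zeta^3I^2\|_{8/7}\|\zeta I\|_{8/5}\le CY\|\zeta^2I\|_4^2\le CY\|\zeta^2I\|^2_{\dot H^{1/2}} .
$$
The positive term absorbs this, because $Y$ is small. Finally, (10) gives $|\frac d{dz}\iint bII'|\le CpY^2$. Integrating (15) proves (14).

*Step 4: the pressure.* Take $\zeta=1$ on $\frac14\le t\le\frac34$. Since $\int_{\mathrm{supp}\,\zeta}|J\psi|^2\le Cp^2Y$, Eq. (14) gives $\int\|\zeta^2I\|_4^2\,dz\le CpY^2$ on each interval $[z,2z]\cap[1,Z]$. Also
$$\int_{\zeta=1}I^2\le\min\big\{CY^2,\;Y^{2/3}\|\zeta^2I\|_4^{4/3}\big\}.$$
Each such interval thus contributes at most $CY^2\min\{1,(p/z)^{2/3}\}$ to $\mathcal P$, and the dyadic sum is $O(Y^2\ln p)$.

For $t\ge\frac34$, apply the inequality $\|f\|_4^4\le C\|f\|_2^2\|\nabla f\|_2^2$ to $|\psi|$ times a cutoff supported in $t\ge\frac12$. Altogether,
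$$
\mathcal P\le CY^2\ln p+CY\mathcal D. \tag{16}
$$

*Step 5: polarization exchange.* Use (10) and (11) with $b=z\chi_+^2$ and $\|M\|\le1$. The right side of (10) is $\mathrm{tr}\,MG(\varphi_+)+O(Y/p)$. The first two terms of (11) integrate to $O(p^{-2}\mathcal D+p^{-4}Y)$.

For the third term, take $\zeta$ supported in $t\ge\frac12$ and equal to one near the transition annulus. Then
$$
\Big|\int I_M\nabla b\cdot\nabla F(I)\Big|\le\|\zeta^2I_M\nabla b\|_{\dot H^{1/2}}\|F(\zeta^2I)\|_{\dot H^{1/2}}\le\frac Cp\|\zeta^2\psi\psi^\dagger\|^2_{\dot H^{1/2}} .
$$
Here we used two facts about $\dot H^{1/2}(\mathbb R^2)$. A 1-Lipschitz function such as $F$ contracts the norm. Dilates of a fixed test function, such as $p\nabla b$, are uniformly bounded multipliers. Equation (14) on $[1,Z]$ now gives
$$
|\delta G|\le CY/p+CY^2+Cp^{-2}(\mathcal D+\mathcal P). \tag{17}
$$

*Step 6: conclusion.* Inserting (16) and (17) into (13),
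$$
\mathcal X(Z)+\mathcal D\le C_0\varepsilon+C\varepsilon\,(p^{-1}+\varepsilon\ln p)+C\varepsilon\mathcal D .
$$
For large $p$ this gives $\mathcal X(Z)\le\frac32C_0\varepsilon$. By continuity the bound holds for all $z\ge1$. Since $\varphi=\chi_+\varphi_++\chi_-\varphi_-$, parts (a) and (c) of Lemma 1 give the assertions. ∎

***Dipole rotation.*** Angular momentum could in principle be stored in internal currents or radiated away. We show that it turns the dipole.

Let $A$ be a dipole with nonradial intensity and $P_1>P_2$, written as in Lemma 1(b). Let $H_A=H_{F(|A|^2)}$, and define
$$
\mu=2\sum_{j=1,2}P_j\langle\partial_\theta\phi_j,\omega_j\rangle,\qquad (H_A-\lambda_j)\,\omega_j=\partial_\theta\phi_j,\quad\omega_j\perp\phi_j . \tag{18}
$$
This is the cranking moment of inertia of nuclear physics [14]. The components in $\mathrm{span}(\phi_1,\phi_2)$ contribute $2(P_1-P_2)\langle\phi_2,\partial_\theta\phi_1\rangle^2/(\lambda_2-\lambda_1)$. On the orthogonal complement, $H_A-\lambda_j$ is strictly positive. Hence $\mu>0$.

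Let $A_{\mathbf a,\alpha}$ be $A$ rotated by $\alpha$ and shifted by $\mathbf a$. The *orbit* of $A$ consists of these states multiplied by unitary matrices. The outgoing dipole, in its own frame, is $\phi(z,\mathbf y)=\varphi_+(z,\mathbf y+pz\hat{\mathbf x})$.

**Theorem 3.** *Consider a real collision of this dipole with a ground state $B$. For every $\delta>0$ there is $\tau>0$ with the following property. For large $p$ and $1\le z\le\tau p$, there are a unitary $\mathsf U(z)$ and differentiable $\mathbf a(z)$, $\alpha(z)$ such that*
$$
\|\phi-\mathsf UA_{\mathbf a,\alpha}\|_{H^1}\le\delta,\qquad\Big|\frac{d\alpha}{dz}-\frac{\partial_\alpha W}{2p\mu}\Big|\le\frac\delta p , \tag{19}
$$
*where $\partial_\alpha W$ is evaluated at the incoming configuration. If the orbit of $A$ is isolated among ground states with its powers, (19) holds for $1\le z\le\tau p^2$.*

Thus a nonzero torque always turns the dipole through an angle that stays bounded away from zero as $p\to\infty$. An isolated ground state makes at least $cp$ full turns.

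*Proof.* We work while $\phi$ is within a small distance $\delta'$ of the orbit. The symbol $o(\cdot)$ refers to $\delta'\to0$ and $p\to\infty$. The field $\phi$ solves (1) for $|\mathbf y|<pz/4$, and $\|\phi_z\|_{H^{-1}}\le Cp^2$. Against the localized test functions below, the exterior contributes only $O(e^{-cp})$.

Let $H=H_{F(|\phi|^2)}$. Its two lowest eigenvalues remain simple and isolated. Their real eigenfunctions, with powers $P_j$, form a vector $\Phi$. They depend continuously on the potential in $L^2$ and obey uniform Agmon decay bounds. So $\Phi-A_{\mathbf a,\alpha}$ and its angular derivative are $o(1)$ in $L^2$.

The proof of Theorem 2 gives $\Gamma_A(\phi)\le Cp^{-2}$. By (2) and (3), up to a unitary matrix,
$$\phi=\Phi+\eta,\qquad\|\eta\|_{H^1}\le C/p.$$
The current $\mathbf j=\mathrm{Im}\,\phi^\dagger\nabla\phi$ therefore satisfies $\int|\mathbf j|\le C/p$.

Let $\Theta$ be the real symmetric finite-rank operator with $\Theta\phi_j=\omega_j$ whose compression to $\{\phi_1,\phi_2\}^\perp$ is zero. It exists because $\langle\phi_2,\omega_1\rangle=\langle\phi_1,\omega_2\rangle$, and it satisfies $[H_A,\Theta]A=\partial_\theta A$. Rotate and shift it together with $A$, and fix $\mathbf a,\alpha$ by
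$$
\langle\phi,\Theta_{\mathbf a,\alpha}\phi\rangle=0,\qquad\int|\phi|^2\,\nabla|A_{\mathbf a,\alpha}|^2=0. \tag{20}
$$
At $\phi=A$, the $\alpha$ derivative of the first expression is $\mu$. Its $\mathbf a$ derivative is
$$2\langle\Theta A,\nabla A\rangle=-2\langle\partial_\theta A,\mathbf yA\rangle=0,$$
because $\nabla\phi_j=-(H_A-\lambda_j)\mathbf y\phi_j$ and $A$ is centered. The $\mathbf a$ derivative of the second is the positive matrix $\int\nabla|A|^2\otimes\nabla|A|^2$. So the implicit function theorem solves (20).

Now differentiate (20) in $z$. At fixed parameters, the second expression changes at rate $O(\int|\mathbf j|)=O(1/p)$. The first changes at rate $\langle\phi,i[H,\Theta_{\mathbf a,\alpha}]\phi\rangle$. The term without $\eta$ vanishes, since $\Phi$ consists of eigenfunctions of $H$. This rate is therefore
$$2\,\mathrm{Re}\langle\eta,i\partial_\theta A_{\mathbf a,\alpha}\rangle+o(1/p)=-L+o(1/p),$$
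where
$$L=\int\beta\big(|\mathbf y-\mathbf a|/\sqrt p\big)\,(\mathbf y-\mathbf a)\times\mathbf j$$
and $\beta$ is a cutoff equal to one near zero. It follows that
$$
|\dot{\mathbf a}|\le C/p,\qquad\mu\dot\alpha=L+o(1/p). \tag{21}
$$

The vector field that defines $L$ is divergence-free and has a bounded gradient. It is a rigid rotation on a disc of radius $c\sqrt p$. Local momentum conservation and (4) thus give
$$|\dot L|\le CT(c\sqrt p)+C|\dot{\mathbf a}|\int|\mathbf j|\le Cp^{-2}.$$
By Theorem 1, $\mathbf a(1)=O(1/p)$, and (9) gives $L(1)=\partial_\alpha W/(2p)+O(p^{-2})$. With (21), this proves (19) for $z\le\tau p^2$, as long as $\phi$ stays within $\delta'$ of the orbit.

If the orbit is isolated, Theorem 2 and continuity keep $\phi$ there forever. In general, suppose that the first exit occurs at $z_n$, with $p_n\to\infty$ and $z_n/p_n\to0$. The continuity equation and $\int|\mathbf j|\le C/p_n$ give $|\phi(z_n)|^2\to|A|^2$ weakly. By Lemma 1(a), a subsequence of $\phi(z_n)$ converges in $H^1$ to a ground state with intensity $|A|^2$. By Lemma 1(b), this state lies on the orbit, a contradiction. So no exit occurs for $z\le\tau p$ when $\tau$ is small. ∎

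***Conclusions.*** At high speed, the attraction, the robustness and the conversion of linear into angular momentum reported in Ref. [2] all follow from the full nonlinear equations. The function (7) gives the deflection and the torque, and together with the moment of inertia (18) it gives the rotation rate. Neither absorption nor breakup occurs at any later distance. Survival covers dipoles of high total power with any fixed ratio $0<P_u/P_v\le1$, and the rotation law covers every such ratio below one.

The threshold speed is not explicit, and the slow collisions in which Ref. [2] found absorption lie outside the theory. We have also not proved that the ground-state dipole is unique or mirror symmetric. Theorem 1 applies to the numerically computed branch of Ref. [1] in any case, while Theorems 2 and 3 apply to it wherever it is a ground state.
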